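\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\title{Sharp Clifford-Severi Inequalities and\\ the Ramification of the Albanese Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ with a generically finite morphism $a$ to an abelian variety, and let $L$ be a nef line bundle such that $rK_X-L$ is pseudoeffective, $r\geq 1$. Barja proved that $L^n\geq \frac{2r}{2r-1}\,n!\,h^0_a(L)$. We raise the constant to $1+\frac1r$ with no further hypothesis. If $a$ contracts no divisor we raise it to $\frac{2r^n}{r^n+(r-1)^n}$, which is optimal. For big and base point free $L$ we find the optimal constant as a function of $K_XL^{n-1}/L^n$, for every morphism $a$ whose image has dimension at least two. Sharp bounds for plurigenera and for the second Chern class follow.
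\end{abstract}

\section{Introduction and preliminaries}

On a curve, the theorems of Clifford and Riemann-Roch bound the number of sections of a line bundle by its degree and the genus. Varieties of maximal Albanese dimension have a theory of the same kind. Its first result was the Severi inequality $K_S^2\geq 4\chi(\omega_S)$ for minimal surfaces, proved by Manetti \cite{Manetti} for $K_S$ ample and by Pardini \cite{Pardini} in general. Barja \cite{Barja} and Zhang \cite{Zhang} extended it to all dimensions.

Barja's theorem applies to every nef line bundle $L$. Let $a:X\longrightarrow A$ be a morphism from a smooth projective $n$-fold to an abelian variety. One says that $X$ is of {\it maximal $a$-dimension} if $\dim a(X)=n$. The {\it continuous rank} $h^0_a(L)$ is the least value of $h^0(X,L\otimes a^*\alpha)$ for $\alpha\in{\rm Pic}^0(A)$. The {\it degree of subcanonicity} $r(L)\in[1,\infty]$ is the infimum of the $r\geq1$ for which $rK_X-L$ is pseudoeffective. For $X$ of maximal $a$-dimension, the Main Theorem of \cite{Barja} reads
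\begin{equation}\label{barja}
L^n\geq \frac{2r(L)}{2r(L)-1}\,n!\,h^0_a(L).
\end{equation}

This is sharp for $r(L)=1$ and $r(L)=\infty$, and the equality cases for these two values are described in \cite{BPS2}. Barja, Pardini and Stoppino \cite{BPS1} extended the Clifford-Severi inequalities to arbitrary line bundles and to restricted linear systems. Larger constants are known when $a$ is birational onto its image or is not composed with an involution (\cite{LZ}, \cite{BPS1}, \cite{DL}). Without assumptions of this type on the degree of $a$, we know of no improvement of (\ref{barja}) for $1<r(L)<\infty$.

The constant in (\ref{barja}) is the one given by Riemann-Roch on a curve. We show that for $n\geq 2$ it is not optimal anywhere in the range $1<r(L)<\infty$. For $L$ nef and big, and for $t\geq 0$, put
$$\rho(L)=\frac{K_XL^{n-1}}{L^n},\qquad \delta_n(t)=\frac{2}{1+(1-t)_+^n},$$
where $x_+=\max\{x,0\}$. In maximal $a$-dimension one has $\rho(L)\geq 1/r(L)$. The constant in (\ref{barja}) is $\delta_1(1/r(L))$, and for $0<t<1$
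\begin{equation}\label{chain}
\delta_1(t)<1+t<\delta_2(t)<\delta_3(t)<\dots<2,\qquad \lim_{n\to\infty}\delta_n(t)=2.
\end{equation}

\bigskip

\noindent{\large{\bf Main Theorem (Sharp Clifford-Severi Inequalities)}}
{\it
\smallskip

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field of characteristic $0$. Let $a:X\longrightarrow A$ be a morphism to an abelian variety with $k=\dim a(X)\geq2$, and let $L$ be a nef line bundle on $X$.
\begin{itemize}
\item[(i)] If $k=n$, then
$$L^n\geq\Big(1+\frac1{r(L)}\Big)\,n!\,h^0_a(L).$$
\item[(ii)] If $L$ is big and base point free, then
$$L^n\geq\min\{2,\ n-k+1+\rho(L)\}\;k!\,h^0_a(L).$$
Equality occurs for all $n\geq k\geq2$ and every rational value $\rho(L)\geq k-n$.
\item[(iii)] Assume that $k=n$, that $L$ is big, and that $L^{n-1}E=0$ for every prime divisor $E$ contracted by $a$ (for instance, that $a$ is finite). Then
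$$L^n\geq\delta_n(\rho(L))\,n!\,h^0_a(L).$$
In particular, if $r\geq1$ and $rK_X-L$ is pseudoeffective, then
$$L^n\geq\frac{2r^n}{r^n+(r-1)^n}\,n!\,h^0_a(L).$$
Equality occurs for every $n$ and every rational $r\geq1$.
\end{itemize}
}

\bigskip

Part (i) has the same hypotheses as (\ref{barja}). In (ii) and (iii) the pseudoeffectivity condition is replaced by one intersection number. For example, the constant $2$ holds there as soon as $K_XL^{n-1}\geq L^n$. Since both parts are sharp, (\ref{chain}) shows that contracted divisors change the optimal constant as a function of $\rho(L)$.

One question is left open. As a function of $r=r(L)$ alone, and for arbitrary $a$, the optimal constant lies between $1+1/r$ and $\delta_n(1/r)$. We do not determine it. Proposition \ref{lech} shows that the upper value would imply a sharp form of Lech's inequality for isolated canonical double points.

The case $k<n$ of (ii) follows from the case $k=n$ by Barja's restriction argument. For $k<n$, Jiang \cite{Jiang} had already obtained the coefficient $2\,k!$ when the continuous moving part of $L$ is big and the general fibre of $a$ is not uniruled.

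The proofs in \cite{Barja} and \cite{BPS1} cut $X$ by divisors coming from $A$ until a curve is reached, and so they inherit the constant for curves. Instead, we project $X$ to $\PP^n$, reduce modulo a prime, and measure how many sections the ramification divisor removes. There are three ingredients.

\begin{itemize}
\item The Frobenius morphism turns $H^0(L)$ into a space of dimension $p^nh^0(L)$ of sections of roughly $pL$. We count these sections by their leading terms along a general flag, as in the theory of Okounkov bodies \cite{LM}. This is a global analogue of the use of Frobenius powers in Lech's inequality \cite{Lech}. A related count on Frobenius thickenings appears, for another purpose, in \cite{Fedorov}.
\item The leading terms are forced to vanish on the ramification divisor. For (i) and (ii) this comes from a local estimate (Theorem \ref{jacobian}), which is the main new point and is valid along contracted divisors too. For (iii) we use the divisors along which two sheets of the projection meet. On surfaces these divisors are also the main tool of \cite{DL}.
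\item Pardini's covering trick \cite{Pardini} makes the hyperplane class of $\PP^n$ negligible.
\end{itemize}

We give three applications. In the first one, $s_i(\cF)$ is the Segre class obtained by pushing forward $c_1(\cO_{\PP(\cF)}(1))^{{\rm rank}\,\cF-1+i}$. Corollary A of \cite{Barja} gives the inequality with coefficient $n!$ for nef bundles.

\medskip

\noindent{\bf Corollary A (Vector bundles)} {\it Let $X$ be of maximal $a$-dimension $n\geq2$, and let $\cF$ be a globally generated vector bundle with $s_n(\cF)>0$. Then
$$s_n(\cF)\geq\min\Big\{2,\ \frac{(K_X+c_1(\cF))\,s_{n-1}(\cF)}{s_n(\cF)}\Big\}\,n!\,h^0_a(\cF).$$}

\noindent{\bf Corollary B (Plurigenera)} {\it Let $X$ be of general type and of maximal Albanese dimension $n\geq2$, and let $m\geq2$. Then
$$P_m(X)\leq\frac{m^{n+1}}{m+1}\cdot\frac{\vol(X)}{n!}.$$
If the Albanese map is finite, then
$$P_m(X)\leq\frac{m^n+(m-1)^n}{2}\cdot\frac{K_X^n}{n!},$$
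with equality for double covers of abelian varieties branched on a smooth ample divisor.}

\medskip

The Severi inequality for surfaces can be written as $c_2\leq 2K^2$. This form also extends to higher dimensions.

\medskip

\noindent{\bf Corollary C (Chern classes)} {\it Let $X$ be of maximal $a$-dimension $n\geq2$ and assume that $a$ contracts no divisor. For every nef and big $L$,
$$(K_X^2+c_2(X))\,L^{n-2}\leq 3\,\frac{(K_XL^{n-1})^2}{L^n}.$$
If $K_X$ is nef and big, then $c_2(X)K_X^{n-2}\leq2K_X^n$, and the same double covers give equality.}

\medskip

The paper is organized as follows. Section 2 collects what we need about the continuous rank and \'etale covers. Section 3 studies leading terms of linear systems in positive characteristic. It leads to the following statement, which involves no abelian variety.

\medskip

\noindent{\bf Theorem D} {\it Let $X$ be a smooth projective variety of dimension $n\geq2$ in characteristic $0$, and let $\pi:X\longrightarrow\PP^n$ be a generically finite morphism. Let $H=\pi^*\cO(1)$, let $R$ be the ramification divisor, and let $R^{\rm f}$ be obtained from $R$ by discarding the components contracted by $\pi$. Let $L$ be a line bundle and put $N=L+nH$.
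\begin{itemize}
\item[(i)] If $L$ is base point free, then $N^n\geq\min\{2,\,1+RN^{n-1}/N^n\}\;n!\,h^0(X,L)$.
\item[(ii)] If $L$ is nef, then $N^n\geq\delta_n(R^{\rm f}N^{n-1}/N^n)\;n!\,h^0(X,L)$.
\end{itemize}}

Section 4 contains the examples showing sharpness and the proofs of the corollaries. Theorem D and the Main Theorem are proved in Section 5.

\bigskip

\noindent{\bf Notations and conventions} Unless stated otherwise, varieties are smooth, projective and irreducible over an algebraically closed field $\kk$. The characteristic is $0$, except in Section 3 and in the reductions made in Section 5. Line bundles are often written additively. We write $D_1\preceq D_2$ if $D_2-D_1$ is pseudoeffective, and $\equiv$ for numerical equivalence. A prime divisor is {\it contracted} by a morphism if its image has smaller dimension. The set $\NN$ contains $0$. We order $\NN^m$ lexicographically, with the first coordinate most significant; $\be_i$ are the unit vectors and $|\alpha|=\sum\alpha_i$.

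\section{The continuous rank and the canonical ratio}

By semicontinuity, $h^0_a(L)=h^0(X,L\otimes a^*\alpha)$ for general $\alpha\in{\rm Pic}^0(A)$. We call $\rho(L)$ the {\it canonical ratio} of a nef and big $L$.

\begin{remark}\label{ratio}
If $X$ is of maximal $a$-dimension, then $K_X$ is effective and $\rho(L)\geq0$. If $L\preceq rK_X$, intersecting with $L^{n-1}$ gives $\rho(L)\geq1/r$. The function $\delta_n$ is nondecreasing, and $\delta_n(1/r)=2r^n/(r^n+(r-1)^n)$. The first two inequalities in (\ref{chain}) follow from
$$(1+t)(2-t)=2+t(1-t),\qquad (1+t)(1+(1-t)^2)=2-t^2(1-t).$$
\end{remark}

We use the covering trick of \cite{Pardini} in the following form (compare \cite[Section 2]{Barja}).

\begin{proposition}\label{covers}
Let $X$ be of maximal $a$-dimension $n$, let $\Theta$ be very ample on $A$, and put $M=a^*\Theta$. For every $d\geq1$ there are a connected \'etale cover $\mu:X_d\longrightarrow X$, of some degree $m_d$, and a generically finite morphism $\pi_d:X_d\longrightarrow\PP^n$, such that:
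\begin{itemize}
\item[(i)] $H_d:=\pi_d^*\cO(1)\equiv d^{-2}\mu^*M$;
\item[(ii)] a prime divisor of $X_d$ is contracted by $\pi_d$ if and only if its image in $X$ is contracted by $a$;
\item[(iii)] $h^0(X_d,\mu^*L)\geq m_d\,h^0_a(L)$ for every line bundle $L$ on $X$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\widetilde X\longrightarrow X$ be the base change of multiplication by $d$ on $A$. Let $X_d$ be a connected component of $\widetilde X$, with projection $a_d:X_d\longrightarrow A$. Embed $a_d(X_d)$ by $|\Theta|$, and let $\pi_d$ be $a_d$ followed by a finite linear projection $a_d(X_d)\longrightarrow\PP^n$. Then (ii) is clear. Part (i) holds because multiplication by $d$ acts as $d^2$ on numerical classes of divisors.

The direct image of $\cO_{\widetilde X}$ is the sum of the $a^*\alpha$ with $\alpha$ of $d$-torsion. Hence the pull-back of $L$ to $\widetilde X$ has at least $\deg(\widetilde X/X)\,h^0_a(L)$ independent sections. The cover is Galois, so its components are isomorphic over $X$. This gives (iii).
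\end{proof}

\begin{lemma}\label{section}
Assume that $n>k=\dim a(X)\geq2$ and that $L$ is big and base point free. A general $T\in|L|$ is smooth and irreducible, $L_{|T}$ is big and base point free, and
$$\dim a(T)=k,\quad (L_{|T})^{n-1}=L^n,\quad \rho(L_{|T})=\rho(L)+1,\quad h^0_a(L_{|T})\geq h^0_a(L).$$
\end{lemma}

\begin{proof}
Bertini's theorem and adjunction give everything except the first and last formulas. Since $L$ is big on a general fibre of $X\longrightarrow a(X)$, the divisor $T$ meets that fibre, and so $a(T)=a(X)$. The kernel of the restriction of $H^0(X,L\otimes a^*\alpha)$ to $T$ is $H^0(X,a^*\alpha)$, which vanishes for general $\alpha$.
\end{proof}

\section{Some properties of linear systems in positive characteristic}

In this section $\kk$ is algebraically closed of characteristic $p>0$, and $n\geq2$.

We first recall leading terms. Write a nonzero $f\in\kk[[z_1,\dots,z_n]]$ as
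$$f=\sum_{\alpha\in\NN^{n-1}}f_\alpha(z_n)\,z_1^{\alpha_1}\cdots z_{n-1}^{\alpha_{n-1}}.$$
The {\it leading exponent} of $f$ is the least $\alpha$ with $f_\alpha\neq0$, and this $f_\alpha$ is the {\it leading coefficient}. They are found by dividing by the highest possible power of $z_1$, restricting to $z_1=0$, and continuing with $z_2,\dots,z_{n-1}$.

Now let $X$ be an $n$-fold and $N$ a line bundle. Let $\xi_1,\dots,\xi_{n-1}$ be sections of $N$ whose common zero scheme is a smooth connected curve $C$. In a suitable neighbourhood of $C$ all the schemes $\{\xi_1=\dots=\xi_i=0\}$ are smooth and irreducible. The same procedure, with $\xi_i$ in place of $z_i$, therefore assigns to a nonzero section of a line bundle $D$ a leading exponent $\alpha$ and a leading coefficient in $H^0(C,D-|\alpha|N)$. They can be computed in the completed local ring at any point of $C$.

For a subspace $W\subseteq H^0(X,D)$, let $S(W)$ be the set of its leading exponents. Let $W_\alpha$ be the vector space formed by $0$ and the leading coefficients of the elements with leading exponent $\alpha$. Then
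\begin{equation}\label{graded}
\dim W=\sum_{\alpha\in S(W)}\dim W_\alpha,\qquad W_\alpha\subseteq H^0(C,D-|\alpha|N).
\end{equation}

\begin{lemma}\label{asymptotic}
Let $D,G$ be divisors and $Q$ an ample $\mathbb{Q}$-divisor on an $n$-fold $X$. Then
$$\limsup_{q\to\infty}\frac{n!\,h^0(X,qD+G)}{q^n}\leq\frac{(DQ^{n-1})_+^n}{(Q^n)^{n-1}}.$$
\end{lemma}

\begin{proof}
Scaling $Q$ does not change the statement, so let $Q$ be very ample. Apply (\ref{graded}) to general sections of $Q$. It gives
$$h^0(X,qD+G)\leq\sum_{\alpha\in\NN^{n-1}}\big((qD+G)Q^{n-1}-|\alpha|\,Q^n+1\big)_+ .$$
Divide by $q^n$ and use $\int_{\mathbb{R}_{\geq0}^{n-1}}(1-|s|)_+\,ds=1/n!$.
\end{proof}

\begin{definition}
A subset $S\subseteq\{0,\dots,p-1\}^{n-1}$ is {\it stable} if, for all $\alpha\in S$ and all $i$,
$$\alpha_i>0\ \Longrightarrow\ \alpha-\be_i\in S,\qquad\quad \alpha_1>0\ \Longrightarrow\ \alpha-\be_1+\be_i\in S.$$
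Its {\it weight} is $w(S)=\sum_{\alpha\in S}\alpha_1$.
\end{definition}

The next lemma is a variant of the Borel invariance of generic initial ideals (\cite{Galligo}, \cite{BS}). We prove it by differentiating linear relations, as is done for order sequences of curves in \cite{SV}.

\begin{lemma}\label{generic}
Let $U$ be a smooth irreducible quasi-projective $n$-fold with an \'etale map $\phi:U\longrightarrow\mathbb{A}^n$, and let $W\subset\cO(U)$ be a finite-dimensional subspace. For $(x,g)\in U\times GL_n$, define local coordinates $z$ at $x$ by $\phi=\phi(x)+gz$. The set $S\subset\NN^{n-1}$ of leading exponents of $W$ in these coordinates is constant on a dense open subset of $U\times GL_n$. If this set $S$ is contained in $\{0,\dots,p-1\}^{n-1}$, then it is stable.
\end{lemma}

\begin{proof}
Let $K$ be the function field of $U\times GL_n$. For $\gamma\in\NN^n$, the coefficient $c_\gamma(f)$ of $z^\gamma$ in the expansion of $f\in W$ is a regular function of $(x,g)$. Thus $c_\gamma\in{\rm Hom}_\kk(W,K)$. These elements span ${\rm Hom}_\kk(W,K)$ over $K$, since Taylor expansion at a point is injective. Let $\Omega$ be the set of $\gamma$ for which $c_\gamma$ is not in the $K$-span of the $c_{\gamma'}$ with $\gamma'<\gamma$.

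As $\NN^n$ is well ordered, $(c_\gamma)_{\gamma\in\Omega}$ is a basis, and each $c_\gamma$ is a combination of basis elements with index at most $\gamma$. By Cramer's rule the coefficients are regular on the open set where the determinant of the basis does not vanish. At a point of this open set, the least exponent in $\NN^n$ of a nonzero $f\in W$ must therefore lie in $\Omega$. Exactly $\dim W$ such exponents occur, so they fill $\Omega$. Hence $S$ is the projection of $\Omega$ to $\NN^{n-1}$.

Moving $x$ in the direction of $z_i$, and substituting $z_1+\epsilon z_i$ for $z_1$ (with $i>1$, $\epsilon^2=0$), define derivations $\partial_i$ and $\partial'_i$ of $K$. They satisfy
$$\partial_ic_\gamma=(\gamma_i+1)\,c_{\gamma+\be_i},\qquad \partial_i'c_\gamma=(\gamma_1+1)\,c_{\gamma+\be_1-\be_i},$$
where $c_\gamma=0$ if $\gamma$ has a negative entry. Suppose $\gamma\notin\Omega$, and apply these derivations to a relation $c_\gamma=\sum_{\gamma'<\gamma}b_{\gamma'}c_{\gamma'}$. Adding $\be_i$ or $\be_1-\be_i$ preserves the order and increases every exponent. We conclude that $\gamma+\be_i\notin\Omega$ if $p\nmid\gamma_i+1$, and that $\gamma+\be_1-\be_i\notin\Omega$ if $p\nmid\gamma_1+1$. When $S\subseteq\{0,\dots,p-1\}^{n-1}$, the contrapositives give the two stability conditions.
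\end{proof}

Let $X$ be an $n$-fold and $\pi:X\longrightarrow\PP^n$ a separable, generically finite morphism, given by sections $x_0,\dots,x_n$ of $H$. Let $v_1,\dots,v_h$ be a basis of a subspace $V\subseteq H^0(X,L)$, and put $N=L+nH$. For a power $q$ of $p$, let $V_q\subseteq H^0(X,qN-nH)$ be the span of the sections
\begin{equation}\label{products}
x_0^{\,n(q-1)-|\beta|}\,x_1^{\beta_1}\cdots x_n^{\beta_n}\,v_l^q,\qquad 0\leq\beta_i<q,\quad 1\leq l\leq h.
\end{equation}

\begin{lemma}\label{amplify}
The sections (\ref{products}) are linearly independent. Thus $\dim V_q=q^n\dim V$.
\end{lemma}

\begin{proof}
The functions $x_i/x_0$ form a separating transcendence basis of $\kk(X)$. So their monomials with exponents less than $q$ are a basis of $\kk(X)$ over $\kk(X)^q$. A linear relation with coefficients $c_{\beta l}\in\kk$ then gives $\sum_lc_{\beta l}v_l^q=0$ for each $\beta$. Taking $q$-th roots shows that all $c_{\beta l}$ vanish.
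\end{proof}

Locally, the elements of $V_p$ lie in the ring generated by the $p$-th powers and the coordinates of $\PP^n$. The main result of this section says that this ring is small at a ramification point. Nothing is assumed about the type of ramification.

\begin{theorem}\label{jacobian}
Let $O=\kk[[z_1,\dots,z_n]]$, let $y_1,\dots,y_n$ be elements of its maximal ideal, and put $B=O^p[y_1,\dots,y_n]$. Let $J=\det(\partial y_i/\partial z_j)$ and assume that $J(0,\dots,0,z_n)$ has finite order $\lambda$. Let $S$ be a stable set, and let $I_S\subseteq O$ be generated by the monomials in $z_1,\dots,z_{n-1}$ with exponent outside $S$. Then
$$\dim_\kk O/(B+I_S)\geq\lambda\,w(S).$$
\end{theorem}

\begin{proof}
We may assume $S\neq\emptyset$. Put $\Omega=S\times\{0,\dots,p-1\}\subset\NN^n$. For a commutative $\kk$-algebra $\Lambda$, let $\cA_\Lambda$ be the quotient of $\Lambda[[\zeta_1,\dots,\zeta_n]]$ by the monomials $\zeta^\gamma$ with $\gamma\notin\Omega$. It is a free $\Lambda$-module with basis $(\zeta^\gamma)_{\gamma\in\Omega}$.

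\medskip
\noindent\underline{\it Step 1. Claim.} Let $u_1,\dots,u_n\in\Lambda[[\zeta]]$ have no constant term, and let $\Delta\in\Lambda$ be the determinant of their linear parts. Then $\Delta^{pw(S)}$ divides the determinant of any $\#\Omega$ elements of the subalgebra of $\cA_\Lambda$ generated by the $u_i$.

\smallskip
By multilinearity we may take these elements to be monomials in the $u_i$. We may also take the $u_i$ to be polynomials of degree at most $np$. It is then enough to treat the universal case, in which $\Lambda$ is the polynomial ring in the coefficients of the $u_i$. There $\Delta$ is a prime element, so we may replace $\Lambda$ by its localization at $(\Delta)$.

Now the minor $\det(\partial u_i/\partial\zeta_j(0))_{i,j\geq2}$ is a unit. Put $\bar u_i=u_i(0,\zeta_2,\dots,\zeta_n)$. By the formal inverse function theorem there are power series $F_i$ over $\Lambda$, without constant term, such that
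$$\bar u_1=F_1(\bar u_2,\dots,\bar u_n),\qquad \zeta_i=F_i(\bar u_2,\dots,\bar u_n)\quad(i\geq2).$$
Set $v_1=u_1-F_1(u_2,\dots,u_n)$ and $v_i=F_i(u_2,\dots,u_n)$ for $i\geq2$. This substitution is invertible over $\Lambda$. So the $v_i$ generate the same subalgebra of $\cA_\Lambda$ as the $u_i$, and the determinant of their linear parts is a unit times $\Delta$. By construction
$$v_1=\zeta_1h_1,\qquad v_i=\zeta_i+\zeta_1h_i\quad(i\geq2)$$
for some power series $h_i$. Hence $h_1(0)$ is a unit times $\Delta$.

We check that $v^\gamma=0$ in $\cA_\Lambda$ when $\gamma\notin\Omega$. First, $v_n^p=\zeta_n^p+\zeta_1^ph_n^p=0$. Next, let $\alpha\in\NN^{n-1}\setminus S$. The product $v_1^{\alpha_1}\cdots v_{n-1}^{\alpha_{n-1}}$ lies in the ideal generated by the monomials obtained from $\zeta^\alpha$ on replacing some factors $\zeta_i$ by $\zeta_1$. By stability their exponents are outside $S$, so the product vanishes.

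The subalgebra is therefore spanned by the $v^\gamma$ with $\gamma\in\Omega$. The least term of $v^\gamma$ is $h_1(0)^{\gamma_1}\zeta^\gamma$. So the matrix of these elements is triangular, with determinant $h_1(0)^{pw(S)}$. This proves the Claim.

\medskip
\noindent\underline{\it Step 2.} Write $\eta=z_n$ and take $\Lambda=\kk[[\eta]]$. The $\kk[[\eta^p]]$-module $O/I_S$ is free with basis $(z^\gamma)_{\gamma\in\Omega}$. Since $z_i^p\in I_S$ for $i<n$, the image $\bar B$ of $B$ is the $\kk[[\eta^p]]$-subalgebra generated by the $y_i$. As $\zeta_n^p=0$ in $\cA_\Lambda$, the substitution
$$f(z)\longmapsto f(\zeta_1,\dots,\zeta_{n-1},\eta+\zeta_n)$$
defines a homomorphism of $\kk[[\eta^p]]$-algebras $O/I_S\longrightarrow\cA_\Lambda$. It carries the above basis to a $\Lambda$-basis. It sends $y_i$ to $y_i(0,\dots,0,\eta)+u_i$, where $u_i$ has no constant term in $\zeta$, and for these $u_i$ we have $\Delta=J(0,\dots,0,\eta)$.

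By the Claim, the determinant of any $\#\Omega$ elements of $\bar B$ is divisible by $(\eta^p)^{\lambda w(S)}$. So $\bar B$ has colength at least $\lambda w(S)$ over the discrete valuation ring $\kk[[\eta^p]]$.
\end{proof}

\section{The sharp Clifford-Severi inequalities}

We return to characteristic $0$ and restate the inequalities of the Main Theorem. In the first one, nefness can be dropped.

\begin{theorem}\label{CS}
Let $a:X\longrightarrow A$ be a morphism from an $n$-fold to an abelian variety, with $k=\dim a(X)\geq2$, and let $L$ be a line bundle on $X$.
\begin{itemize}
\item[(i)] If $k=n$, then $\vol(L)\geq(1+1/r(L))\,n!\,h^0_a(L)$.
\item[(ii)] If $L$ is big and base point free, then $L^n\geq\min\{2,n-k+1+\rho(L)\}\,k!\,h^0_a(L)$.
\item[(iii)] If $k=n$, $L$ is nef and big, and $L^{n-1}E=0$ for every prime divisor $E$ contracted by $a$, then $L^n\geq\delta_n(\rho(L))\,n!\,h^0_a(L)$.
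\end{itemize}
\end{theorem}

The proof is given in Section 5. The next three examples prove the sharpness assertions. In the first two, $\Theta$ is very ample on an abelian $n$-fold $A$, and $u,v$ are positive integers. For $k=n$ and $\rho(L)=0$, equality is given by $(A,\Theta)$ itself.

\begin{example}\label{double}
Let $a:X\longrightarrow A$ be the double cover with $a_*\cO_X=\cO_A\oplus\cO_A(-u\Theta)$ branched on a smooth member of $|2u\Theta|$. Let $L=a^*(v\Theta)$. Then $K_X=a^*(u\Theta)$, so $\rho(L)=u/v$ and $r(L)=\max\{1,v/u\}$. Moreover
$$L^n=2v^n\Theta^n,\qquad n!\,h^0_a(L)=\big(v^n+(v-u)_+^n\big)\Theta^n.$$
Equality holds in (iii) for all $u,v$, and in (ii) for $u\geq v$.
\end{example}

\begin{example}\label{blowup}
Let $a:X\longrightarrow A$ be the blow-up of the intersection of general divisors $D\in|u\Theta|$ and $D_1\in|(u+v)\Theta|$, with exceptional divisor $E$. The line bundle $L=(u+v)a^*\Theta-E$ is base point free. Let $D'$ be the strict transform of $D$. Then $L_{|D'}$ is trivial, and
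$$L=v\,a^*\Theta+D',\qquad K_X=E=u\,a^*\Theta-D'.$$
It follows that
$$L^n=(u+v)v^{n-1}\Theta^n,\quad K_XL^{n-1}=u(u+v)v^{n-2}\Theta^n,\quad n!\,h^0_a(L)\geq v^n\Theta^n.$$
So $\rho(L)=u/v$ and $L^n\leq(1+\rho(L))\,n!\,h^0_a(L)$. For $u\leq v$, equality holds in (ii). For $u<v$, (\ref{chain}) shows that Theorem \ref{CS} (iii) fails without its hypothesis on contracted divisors.
\end{example}

\begin{example}
Let $(Y,L_Y)$ be one of the above pairs of dimension $k$ giving equality in (ii). Put $X=\PP(L_Y\oplus\cO_Y^{\oplus(n-k)})$ and $L=\cO_X(1)$. Then $L$ is base point free, $L^n=L_Y^k$ and $h^0_a(L)=h^0_a(L_Y)$. The section $\PP(L_Y)$ is the intersection of $n-k$ members of $|L|$, so $\rho(L_Y)=\rho(L)+n-k$ by adjunction. Hence equality holds in (ii).
\end{example}

\begin{remark}
By \cite[Theorem D and Section 3]{Barja}, any $L$ with $h^0_a(L)>0$ has a base point free moving part on an \'etale cover of a blow-up of $X$. Its continuous rank is $h^0_a(L)$ times the degree of the cover. In maximal $a$-dimension this moving part is big, so (ii) applies to it.
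\end{remark}

In Example \ref{blowup} we have $r(L)=\infty$. So that example does not rule out the constant $\delta_n(1/r(L))$ for arbitrary $a$. That constant would have the following local consequence.

\begin{proposition}\label{lech}
Suppose that $L^n\geq\delta_n(1/r(L))\,n!\,h^0_a(L)$ for all nef line bundles on all $n$-folds of maximal $a$-dimension. Let $O=\kk[[x_1,\dots,x_n,z]]/(z^2-f(x))$ be an isolated canonical singularity. Then the multiplicity of every proper ideal $I\subset O$ of finite colength satisfies
$$e(I)\leq n!\,\dim_\kk O/I.$$
\end{proposition}

\begin{proof}
Let $D$ be sufficiently ample on an abelian $n$-fold $A$. By finite determinacy and Bertini's theorem, there is a double cover $\overline X\longrightarrow A$, branched on a member of $|2D|$, whose only singular point has completed local ring $O$. Let $X\longrightarrow\overline X$ be a resolution on which $I$ becomes $\cO_X(-E)$. For large integers $r$, the bundle $L=r\,a^*D-E$ is nef. As the singularity is canonical, $L\preceq rK_X$. Furthermore
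$$L^n=2r^nD^n-e(I),\qquad n!\,h^0_a(L)\geq(r^n+(r-1)^n)D^n-n!\dim_\kk O/I.$$
The assumption gives $e(I)\leq\delta_n(1/r)\,n!\dim_\kk O/I$. Now let $r\to\infty$.
\end{proof}

Lech's inequality \cite{Lech} gives only twice this bound. The conclusion says that $O$ is Lech-stable in the sense of Ma and Smirnov, who prove this for $n=2$ \cite{MS}. We do not know a proof in general.

\medskip

We now deduce the corollaries.

\begin{proof}[Proof of Corollary A]
Let $l={\rm rank}\,\cF$, $Y=\PP(\cF)$ and $L=\cO_Y(1)$. Then $L$ is base point free, $L^{n+l-1}=s_n(\cF)>0$ and $h^0_a(L)=h^0_a(\cF)$. Since $K_Y+lL$ is the pull-back of $K_X+c_1(\cF)$, we have
$$l+\rho(L)=(K_X+c_1(\cF))\,s_{n-1}(\cF)/s_n(\cF).$$
Apply Theorem \ref{CS} (ii) to $Y$, which has dimension $n+l-1$ and $k=n$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Let $a$ be the Albanese map. We recall why $h^0_a(mK_X)=P_m(X)$. For $\alpha\in{\rm Pic}^0(X)$, all sections of $mK_X+\alpha$ vanish along the asymptotic multiplier ideal $\mathcal J=\mathcal J(\|(m-1)K_X\|)$, and $\mathcal J\otimes(mK_X+\alpha)$ has no higher cohomology (\cite[Sections 11.2 and 11.3]{Laz}). So $h^0(mK_X+\alpha)$ is an Euler characteristic, and does not depend on $\alpha$.

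The first bound is now Theorem \ref{CS} (i) for $L=mK_X$. If $a$ is finite, $X$ contains no rational curves, so $K_X$ is nef by the cone theorem. The second bound then follows from (iii) with $\rho(L)=1/m$. The computation in Example \ref{double} gives the equality.
\end{proof}

\begin{proof}[Proof of Corollary C]
By homogeneity and continuity we may assume that $L$ is ample. Put $\rho=\rho(L)$. For large $m$, Kodaira vanishing and Theorem \ref{CS} (iii) give
$$\chi(X,mL)=h^0_a(mL)\leq\frac{L^n}{2\,n!}\big(m^n+(m-\rho)^n\big).$$
By Riemann-Roch, the two sides have the same coefficients of $m^n$ and $m^{n-1}$. Comparing those of $m^{n-2}$ gives
$$\frac{(K_X^2+c_2(X))L^{n-2}}{12\,(n-2)!}\leq\frac{\rho^2L^n}{4\,(n-2)!},$$
which is the first assertion. The second is the case $L=K_X$. For the double covers with $L=K_X$, the two polynomials in $m$ coincide.
\end{proof}

\section{Proof of Main Theorem}

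We prove the two parts of Theorem D, and then apply the covering trick. In the first two subsections we keep the notation of Theorem D. Note that $R\sim K_X+(n+1)H$ and that $N$ is nef and big. We may assume that $h=h^0(X,L)>0$.

\subsection{Leading terms along a curve section}

Here we prove Theorem D (i). Let $\varphi$ be the generically finite morphism defined by $|N|$, and put $t=RN^{n-1}/N^n\geq0$.

\medskip
\noindent\underline{\bf Case $\deg\varphi\geq2$.} Choose a point where $\pi$ is \'etale, and coordinates on $\PP^n$ such that the $x_i/x_0$ are local parameters there. Let $\nu$ be the least exponent in $\NN^n$ of the Taylor expansion, and take a basis $v_l$ of $H^0(X,L)$ with distinct $\nu(v_l)$. For $m\geq1$, the $m^nh$ sections
$$x_0^{nm-|\beta|}x_1^{\beta_1}\cdots x_n^{\beta_n}v_l^m,\qquad0\leq\beta_i<m,$$
have distinct values $m\nu(v_l)+\beta$, so they are independent. Each is a product of $m$ sections of $N$. The Hilbert function of $\varphi(X)$ is therefore at least $m^nh$, and
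$$N^n\geq2\deg\varphi(X)\geq2\,n!\,h.$$

\noindent\underline{\bf Case $\deg\varphi=1$.} We show that $N^n\geq(1+t)\,n!\,h$.

\medskip
\noindent\underline{\it Step 1. Choice of the curve.} Call a tuple $(\xi_1,\dots,\xi_{n-1})$ of sections of $N$ {\it good} if its zero scheme $C$ is a smooth connected curve having a point $x\notin R$ with $C\cap\pi^{-1}(\pi(x))=\{x\}$. This is an open condition. It implies that $\pi_{|C}$ is birational onto its image.

A general tuple is good. Indeed, for general $x\in X$ the fibre $\pi^{-1}(\pi(x))$ is finite and $\varphi$ is injective on it. So general members of $|N|$ through $x$ miss the other points of the fibre. The pairs consisting of a point $x$ and a tuple vanishing at $x$ form an irreducible variety, which dominates the space of tuples. Bertini's theorem does the rest.

We can therefore fix sections $s_0,\dots,s_n$ of $N$ whose span contains a good tuple, and such that $\phi=(s_1/s_0,\dots,s_n/s_0)$ is generically \'etale. Spread these data out over a finitely generated $\mathbb{Z}$-algebra and take a general geometric closed fibre. For arbitrarily large primes $p$ we obtain data in characteristic $p$ with the same intersection numbers, for which $\pi$ and $\phi$ are generically \'etale and the tuple is still good. By semicontinuity $H^0(L)$ contains a subspace $V$ of dimension $h$. We keep the same notation.

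Consider $V_p\subseteq H^0(X,pN-nH)$. Apply Lemma \ref{generic} to it, on an open set where $\phi$ is \'etale and $pN-nH$ is trivial. For general $(x,g)$, the sections $\xi_i=s_0z_i$, $i<n$, form a general tuple in the span of the $s_j$, hence a good one. Let $C$ be its curve, and put $c=HN^{n-1}=\deg\pi(C)>0$. Write $S=S(V_p)$ and $W_\alpha=(V_p)_\alpha$.

For $\alpha\in S$, the nonzero space $W_\alpha$ consists of sections of a line bundle of degree $(p-|\alpha|)N^n-nc$ on $C$. So $|\alpha|<p$, and $S$ is stable by Lemma \ref{generic}.

\medskip
\noindent\underline{\it Step 2. Vanishing at the ramification points.} Let $P\in C\cap R$ and $O=\widehat\cO_{X,P}$. Take local equations $z_1,\dots,z_{n-1}$ of the $\xi_i$ and complete them to coordinates of $O$. Let $y_1,\dots,y_n$ be the pull-backs of affine coordinates centred at $\pi(P)$, and put $B=O^p[y_1,\dots,y_n]$. This ring contains $\kk[[y_1,\dots,y_n]]$.

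Trivialize $pN-nH$ by the $p$-th power of a local generator of $L$ times $x_j^{n(p-1)}$, where $x_j(P)\neq0$. By (\ref{products}), $V_p$ is then contained in $B$. The order $\lambda_P$ of the Jacobian on $C$ is the local intersection number of $R$ and $C$.

For $\alpha\in S$, let $G_\alpha\subseteq\kk[[z_n]]$ be the space of leading coefficients of the elements of $B$ with leading exponent $\alpha$, together with $0$. It contains $W_\alpha$, so it is nonzero. Let $m_{\alpha,P}$ be the least order of its elements. Let $\Lambda_P$ be the image of $\kk[[y_1,\dots,y_n]]$ in $\widehat\cO_{C,P}=\kk[[z_n]]$, and let $\varepsilon_P$ be its codimension. Since $G_\alpha$ is a $\Lambda_P$-module,
$${\rm codim}\,G_\alpha\leq m_{\alpha,P}+\varepsilon_P.$$

Choose a vector space complement $G'_\alpha$ of each $G_\alpha$. Eliminating the terms with exponent in $S$ in increasing order shows that $O=B+I_S+\sum_{\alpha\in S}G'_\alpha z^\alpha$. Theorem \ref{jacobian} now gives
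\begin{equation}\label{local}
\lambda_P\,w(S)\leq\dim O/(B+I_S)\leq\sum_{\alpha\in S}(m_{\alpha,P}+\varepsilon_P).
\end{equation}

The curve $C$ is the normalization of the integral curve $\pi(C)$ of degree $c$. Hence $\sum_P\varepsilon_P\leq p_a(\pi(C))\leq c^2$. Also $\sum_P\lambda_P=RN^{n-1}=tN^n$. Summing (\ref{local}) over $P\in C\cap R$, we obtain
\begin{equation}\label{global}
\sum_{\alpha\in S}\sum_Pm_{\alpha,P}\geq tN^n\sum_{\alpha\in S}\alpha_1-c^2\,\#S.
\end{equation}

\noindent\underline{\it Step 3. Counting.} The elements of $W_\alpha\neq0$ vanish to order at least $m_{\alpha,P}$ at each $P$. So
$$\dim W_\alpha\leq(p-|\alpha|)N^n-\sum_Pm_{\alpha,P}+1.$$
Combine this with Lemma \ref{amplify}, (\ref{graded}) and (\ref{global}). As $\#S\leq p^{n-1}$, we get
$$p^nh\leq N^n\sum_{\alpha\in\NN^{n-1}}\big(p-|\alpha|-t\alpha_1\big)_++(c^2+1)\,p^{n-1}.$$
The numbers $h$, $N^n$, $t$ and $c$ do not depend on $p$. Dividing by $p^n$ and letting $p\to\infty$ gives
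$$h\leq N^n\int_{\mathbb{R}_{\geq0}^{n-1}}\big(1-(1+t)s_1-s_2-\dots-s_{n-1}\big)_+\,ds=\frac{N^n}{(1+t)\,n!}.$$
This proves Theorem D (i). \qed

\subsection{The Galois closure}

Here we prove Theorem D (ii). Put $\ell=\deg\pi$ and $t=R^{\rm f}N^{n-1}/N^n$. Let $Z$ be a smooth projective model of the Galois closure of $\kk(X)/\kk(\PP^n)$ on which the $\ell$ embeddings of $\kk(X)$ induce morphisms $\sigma_1,\dots,\sigma_\ell:Z\longrightarrow X$. They have the same degree $e$, and $\psi=\pi\circ\sigma_i$ does not depend on $i$.

\medskip
\noindent\underline{\it Step 1. Where two sheets meet.} Let $\Gamma\subset Z$ be a prime divisor not contracted by $\psi$. Let $O$ be the local ring of $\PP^n$ at the generic point of $\psi(\Gamma)$. Over ${\rm Spec}\,O$ the map $\pi$ is finite, and $X$ is the spectrum of the integral closure $\widetilde O$ of $O$ in $\kk(X)$. The closed fibre is the spectrum of a product of truncated polynomial rings in one variable over fields of characteristic $0$. Such an algebra has one generator over the residue field of $O$. So $\widetilde O=O[\theta]$ for some $\theta$, by Nakayama's lemma. Put $\theta_i=\sigma_i^*\theta\in\cO_{Z,\Gamma}$.

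For $i\neq j$ define an effective divisor $D_{ij}=D_{ji}$ on $Z$ as follows. Divisors contracted by $\psi$ have coefficient $0$, and $\Gamma$ as above has coefficient
$$\ord_\Gamma(\theta_i-\theta_j)=\min_{f\in\widetilde O}\ \ord_\Gamma(\sigma_i^*f-\sigma_j^*f).$$
The different of $\widetilde O/O$ is generated by the value at $\theta$ of the derivative of its minimal polynomial (\cite[III, \S6]{Serre}). So $\sum_{j\neq i}D_{ij}$ is the part of $\sigma_i^*R$ not contracted by $\psi$, and
$$\sum_{j\neq i}\sigma_{i*}D_{ij}=eR^{\rm f}.$$
The morphisms $\sigma_i$ and $\sigma_j$ agree on each component of $D_{ij}$, so $\sigma_{i*}D_{ij}=\sigma_{j*}D_{ij}$. Put $T_i=\sum_{j<i}D_{ij}$ and $\tau_i=(\sigma_{i*}T_i)N^{n-1}/(eN^n)$. These two identities give
\begin{equation}\label{tau}
0\leq\tau_i\leq t,\qquad\frac1\ell\sum_{i=1}^\ell\tau_i=\frac t2.
\end{equation}

\noindent\underline{\it Step 2. A filtration.} Let $v_1,\dots,v_h$ be a basis of $H^0(X,L)$. Let $\cG\subseteq\bigoplus_i\sigma_i^*L$ be the subsheaf generated by the sections $\tilde v_l=(\sigma_i^*v_l)_i$. Let $\cG_i\subseteq\cG$ consist of the local sections whose first $i-1$ components vanish. We claim that the $i$-th projection induces an inclusion
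\begin{equation}\label{filtration}
\cG_i/\cG_{i+1}\subseteq\sigma_i^*L(-T_i).
\end{equation}
This can be checked at the generic point of a component $\Gamma$ of $T_i$. The bundle $L$ is trivial on the semilocal scheme ${\rm Spec}\,\widetilde O$. So an element of the stalk of $\cG$ has the form $(F(\theta_1),\dots,F(\theta_\ell))$ for a polynomial $F\in\cO_{Z,\Gamma}[Y]$. If $F(\theta_j)=0$ for $j<i$, then $\prod_{j<i}(Y-\theta_j)$ divides $F$. Hence $\prod_{j<i}(\theta_i-\theta_j)$ divides $F(\theta_i)$, as claimed.

\medskip
\noindent\underline{\it Step 3. Counting.} Fix ample $\mathbb{Q}$-divisors $Q_1,\dots,Q_\ell$ on $Z$. Spread out all the data and pass to a general geometric closed fibre, of characteristic $p$. Degrees, intersection numbers and ampleness are preserved. The $\sigma_i$ remain distinct, so $\pi$ is separable. The $v_l$ remain independent, and the inclusions (\ref{filtration}) persist by generic flatness. Choose a line bundle $G$ on $Z$ with sections $g_1,\dots,g_{\ell e}$ that are linearly independent over $\kk(\PP^n)$.

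Let $q$ be a power of $p$ and let $\Phi$ be the $q$-th power Frobenius of $Z$. Since $\Phi$ is flat, $\Phi^*\cG$ has a filtration whose quotients are subsheaves of the line bundles $q(\sigma_i^*L-T_i)$. Consider the $\ell e\,q^nh$ sections
$$g_j\;x_0^{\,n(q-1)-|\beta|}x_1^{\beta_1}\cdots x_n^{\beta_n}\;\Phi^*\tilde v_l,\qquad0\leq\beta_i<q,$$
of $\Phi^*\cG\otimes\psi^*\cO(n(q-1))\otimes G$. At the generic point we have
$$\kk(Z)^{\ell}\cong\kk(Z)\otimes_{\kk(\PP^n)}\kk(X)=\bigoplus_jg_j\otimes\kk(X),$$
and our sections become the tensor products of the $g_j$ with the sections (\ref{products}). They are independent by Lemma \ref{amplify}. Therefore
$$\ell e\,q^nh\leq\sum_{i=1}^\ell h^0\big(Z,\ q(\sigma_i^*N-T_i)+G-\psi^*\cO(n)\big).$$
Let $q\to\infty$. By Lemma \ref{asymptotic},
$$\ell e\,n!\,h\leq\sum_{i=1}^\ell\frac{\big((\sigma_i^*N-T_i)Q_i^{n-1}\big)_+^n}{(Q_i^n)^{n-1}}.$$

This inequality is numerical, so it holds on the original variety $Z$ for all ample $Q_i$. Let $Q_i$ tend to the nef and big class $\sigma_i^*N$. The $i$-th term tends to $eN^n(1-\tau_i)_+^n$. The function $(1-\tau)_+^n$ is convex, so on $[0,t]$ it lies below its chord. By (\ref{tau}),
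$$n!\,h\leq\frac{N^n}{\ell}\sum_{i=1}^\ell(1-\tau_i)_+^n\leq N^n\,\frac{1+(1-t)_+^n}{2}.$$
This proves Theorem D (ii). \qed

\subsection{The proof}

We now prove Theorem \ref{CS}. Together with Remark \ref{ratio} and the examples of Section 4, it gives the Main Theorem. We may assume $h^0_a(L)>0$. In (ii), Lemma \ref{section} lowers $n$ by one without changing $n+\rho(L)$, so we may assume $k=n$ throughout.

Take $\mu:X_d\longrightarrow X$ and $\pi_d$ as in Proposition \ref{covers}. Let $R_d\sim\mu^*K_X+(n+1)H_d$ be the ramification divisor of $\pi_d$. Put
$$L_d=L+nd^{-2}M,\qquad N_d=\mu^*L+nH_d\equiv\mu^*L_d.$$
The class of $L_d$ tends to that of $L$ as $d\to\infty$.

\medskip
\noindent(i) Let $\epsilon:X'\longrightarrow X_d$ resolve the base locus of $|\mu^*L|$, and let $L'$ be the moving part. It is base point free, and $h^0(X',L')\geq m_dh^0_a(L)$. Consider the morphism $\pi_d\circ\epsilon$, with hyperplane class $H'$ and ramification divisor $R'$, and put $N'=L'+nH'$. If $r\geq1$ and $L\preceq rK_X$, then
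$$N'\preceq r\,\epsilon^*\mu^*K_X+nH'\preceq r\big(K_{X'}+(n+1)H'\big)\equiv rR'.$$
Since $N'$ is nef, $R'N'^{\,n-1}/N'^{\,n}\geq1/r(L)$. This also holds if $r(L)=\infty$, because $R'$ is effective. By Theorem D (i),
$$m_d\vol(L_d)=\vol(N_d)\geq N'^{\,n}\geq\Big(1+\frac1{r(L)}\Big)\,n!\,m_d\,h^0_a(L).$$
Divide by $m_d$, let $d\to\infty$, and use the continuity of the volume.

\medskip
\noindent(ii) The divisor $R_d$ is effective, and $\mu^*L$ and $H_d$ are nef. So
\begin{equation}\label{ramif}
R_dN_d^{n-1}\geq R_d(\mu^*L)^{n-1}\geq m_d\,K_XL^{n-1}.
\end{equation}
Apply Theorem D (i) to $\mu^*L$ and divide by $m_d$. We obtain
$$L_d^n\geq\min\Big\{2,\ 1+\frac{K_XL^{n-1}}{L_d^n}\Big\}\,n!\,h^0_a(L),$$
and we let $d\to\infty$.

\medskip
\noindent(iii) By the hypothesis and Proposition \ref{covers} (ii), $(\mu^*L)^{n-1}$ has degree zero on every divisor contracted by $\pi_d$. Hence $R_d^{\rm f}(\mu^*L)^{n-1}=R_d(\mu^*L)^{n-1}$, and (\ref{ramif}) holds with $R_d^{\rm f}$ in place of $R_d$. As $\delta_n$ is nondecreasing, Theorem D (ii) gives
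$$L_d^n\geq\delta_n\Big(\frac{K_XL^{n-1}}{L_d^n}\Big)\,n!\,h^0_a(L).$$
Letting $d\to\infty$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Barja} M. A. Barja, {\it Generalized Clifford-Severi inequality and the volume of irregular varieties}, Duke Math. J. 164 (2015), 541--568; arXiv:1303.3045.

\bibitem{BPS1} M. A. Barja, R. Pardini, L. Stoppino, {\it Linear systems on irregular varieties}, J. Inst. Math. Jussieu 19 (2020), 2087--2125.

\bibitem{BPS2} M. A. Barja, R. Pardini, L. Stoppino, {\it Higher dimensional Clifford-Severi equalities}, Commun. Contemp. Math. 22 (2020); arXiv:1806.03005.

\bibitem{BS} D. Bayer, M. Stillman, {\it A theorem on refining division orders by the reverse lexicographic order}, Duke Math. J. 55 (1987), 321--328.

\bibitem{DL} J. Du, S. Ling, {\it A Severi type inequality for surfaces with birational Albanese morphism}, arXiv:2612.21410.

\bibitem{Fedorov} T. Fedorov, {\it On projective varieties of degree less than their dimension}, arXiv:2612.15357.

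\bibitem{Galligo} A. Galligo, {\it \`A propos du th\'eor\`eme de pr\'eparation de Weierstrass}, Lecture Notes in Math. 409, Springer (1974), 543--579.

\bibitem{Jiang} Z. Jiang, {\it On Severi type inequalities}, Math. Ann. 379 (2021), 133--158.

\bibitem{Laz} R. Lazarsfeld, {\it Positivity in algebraic geometry II}, Springer (2004).

\bibitem{LM} R. Lazarsfeld, M. Musta\c{t}\u{a}, {\it Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

\bibitem{Lech} C. Lech, {\it Note on multiplicities of ideals}, Ark. Mat. 4 (1960), 63--86.

\bibitem{LZ} X. Lu, K. Zuo, {\it On Severi type inequalities for irregular surfaces}, Int. Math. Res. Not. (2019), 231--248.

\bibitem{MS} L. Ma, I. Smirnov, {\it Lech-Mumford constant and stability of local rings}, arXiv:2508.19893.

\bibitem{Manetti} M. Manetti, {\it Surfaces of Albanese general type and the Severi conjecture}, Math. Nachr. 261/262 (2003), 105--122.

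\bibitem{Pardini} R. Pardini, {\it The Severi inequality $K^2\geq4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. 159 (2005), 669--672.

\bibitem{Serre} J.-P. Serre, {\it Local fields}, Graduate Texts in Math. 67, Springer (1979).

\bibitem{SV} K.-O. St\"ohr, J. F. Voloch, {\it Weierstrass points and curves over finite fields}, Proc. London Math. Soc. 52 (1986), 1--19.

\bibitem{Zhang} T. Zhang, {\it Severi inequality for varieties of maximal Albanese dimension}, Math. Ann. 359 (2014), 1097--1114.

\end{thebibliography}

\end{document}
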